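# Prediction of Ultraslow Magnetic Solitons at Any Distance by Neural Networks of Provably Small Size

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Magnetic pulses in metamaterials with plasmon-induced transparency (PIT) obey a weakly damped, focusing nonlinear Schrödinger equation. Neural networks have been trained to predict one-parameter families of such pulses, without any guarantee on the error. Here we construct one network that predicts the complex field of every pulse in an infinite-dimensional analytic class. Without absorption, a uniform error ε up to distance S is reached with a size polynomial in log(S/ε) and in a bound on the pulse. Radiation, collisions, multiple eigenvalues and the thresholds at which solitons are born are all included. A logarithmic size is necessary, and with a fixed number of layers the size must grow as a power of S. With absorption d > 0, a size polynomial in 1/d and log(1/ε) suffices for all distances at once. All results are proved, and no simulation is used.

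**Keywords:** Magnetic soliton, Artificial neural network, Plasmon-induced transparency, Inverse scattering, Error bound

## 1 Introduction

Machine learning has become a common substitute for the numerical integration of nonlinear waves [1–5]. A trained network is cheap to evaluate, but it is rarely known how large the network must be, or how its size grows with the propagation distance.

PIT provides a natural setting for this question. Interference between bright and dark resonators suppresses absorption [6], and nonlinear elements then allow slow solitons to form at low power [7]. Cheng, Xu, Jiang and Bo [1] trained networks on one-parameter families of single and double magnetic solitons. The mean squared errors they quote lie between 0.006 and 0.017, and they recommend three hidden layers.

The rigorous theory does not reach long distances. The error bounds of Alejo et al. [8] for the nonlinear Schrödinger equation (NLSE) assume that a network with a small residual has been found on a fixed interval. Size bounds for other evolution equations are obtained by emulating time-stepping or Picard schemes [9–11], so the work grows at least linearly with the distance. The closest earlier work is the numerical inverse scattering of Trogdon and Olver [12, 13], which builds on nonlinear steepest descent [14]. It remains accurate at large distances, but its proof of uniformity assumes bounds on the inverses of the discretized operators. Asymptotic formulas [15] require generic data and have an error that is a fixed power of the distance.

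In this article, we prove a size bound that is polylogarithmic in both distance and accuracy, with no spectral or stability assumption. To our knowledge, no such bound was known for general pulses of the focusing NLSE, either for networks or for ordinary algorithms. Section 2 describes the model, and section 3 gives estimates for the pulses. Section 4 proves the main theorem. Section 5 shows that depth is necessary, section 6 treats absorption, and section 7 compares the methods.

## 2 Model

The dimensionless envelope of the magnetic field satisfies

$$iu_s+\tfrac12u_{xx}+|u|^2u=-idu,\qquad u(x,0)=u_0(x),\tag{1}$$

where $s$ is the distance, $x$ is the retarded time and $0\le d\le1$. This is Equation (4) of [1], with the sign of $d$ chosen so that $d>0$ means absorption.

For an integer $B\ge3$, let $\mathcal K_B$ be the set of functions holomorphic in $|\operatorname{Im}z|<1/B$ that satisfy

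$$|u_0(z)|\le Be^{-|\operatorname{Re}z|/B}.$$

The corresponding solutions are global and of Schwartz class in $x$ [16]. The pulses of [1] are

$$\alpha\operatorname{sech}[1.2(x+\beta)]e^{ix},\qquad 1\le\alpha\le1.5,\quad 0\le\beta\le20,$$

$$\alpha\operatorname{sech}[\alpha(x+20)]e^{ix}+\tfrac32\alpha\operatorname{sech}(\tfrac32\alpha x),\qquad 0.3\le\alpha\le1.3.$$

They all lie in $\mathcal K_{20}$, because $|\operatorname{sech}(x+iy)|\le2e^{-|x|}/\cos y$. So does $1.8\operatorname{sech}(1.2x)$, at which a second soliton is born [17].

Our networks are feedforward, with activation $\operatorname{ReLU}(t)=\max(t,0)$ and an affine output. The **size** is the number of neurons plus the number of nonzero weights, without weight sharing. The inputs are $x$, $s$ and the samples $u_0(j/\nu)$, $|j|\le\nu^2$, where $\nu$ is fixed with the network. Complex numbers are treated as pairs of reals. The letter $C$ denotes absolute constants that may change from line to line, and matrix norms are Frobenius norms.

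We use two known tools. The first turns algorithms into networks, and its proof is the median argument of Fearnley, Goldberg, Hollender and Savani [18].

**Lemma 1.** *Let an algorithm map points of the grid $2^{-P-1}\mathbb Z^r$ in $[-2^{P+1},2^{P+1}]^r$ to binary fractions in time at most $t$. A network with the following property can be constructed in time polynomial in $r,P,t$. At every $z\in[-2^P,2^P]^r$, its output lies between the smallest and largest outputs of the algorithm on the grid points within sup-distance $2^{-P}$ of $z$.*

*Proof.* The algorithm gives a Boolean circuit of polynomial size [19]. Its gates are realized by $1-a$ and $\operatorname{ReLU}(a+b-1)$. Put $\tau=2^{-P-1}/(6r+3)$. The ramp $\operatorname{ReLU}(1+t/\tau)-\operatorname{ReLU}(t/\tau)$ performs comparisons. Successive comparisons extract the binary digits of a coordinate exactly, unless it is within $\tau$ of the grid.

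Run $2r+1$ copies on the inputs $z+3j\tau(1,\dots,1)$, $0\le j\le2r$. Each coordinate spoils at most one copy, so at least $r+1$ copies are exact. Return the median, using a sorting network of minima and maxima. ∎

The second tool is an **interpolation rule**. Let $\phi$ be holomorphic and bounded by $A$ within distance $r$ of a segment or disc $E$ of diameter at most $r/2$. Interpolation at $m$ equally spaced points of a diameter then has error at most $A2^{-m}$ on $E$. This follows from the Hermite–Genocchi formula and Cauchy's estimate. By Lagrange's formula, errors in the data are amplified by at most $m^m$.

In particular, $u_0$ can be approximated on $\mathbb R$ to $P$ bits by a piecewise polynomial. The number of samples, their precision and the computing time are polynomial in $B$ and $P$.

## 3 Magnetic Solitons

We first bound the field. Part (b) below uses the method of almost conservation laws, which Tesfahun [20] applied to the undamped NLSE.

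**Lemma 2.** *Let $u_0\in\mathcal K_B$, $0\le d\le1$ and $S\ge1$.*

*(a) We have $|u(x,s)|\le B^Ce^{-ds}$ and $|x||u(x,s)|^2\le B^C(1+s)$.*

*(b) For $s\le S$, the field is holomorphic in $|\operatorname{Im}x|<\sigma=1/(CSB^9)$, and $\|u(\cdot+iy,s)\|_2^2\le2B^3$ for $|y|<\sigma$. Consequently $|u_x|+|u_s|\le(BS)^C$.*

*Proof.* The function $v=e^{ds}u$ solves $iv_s+\frac12v_{xx}+\gamma|v|^2v=0$ with $\gamma=e^{-2ds}$, and $\|v\|_2^2\le B^3$.

(a) The derivative of $\|v_x\|_2^2-\gamma\|v\|_4^4$ is $|\gamma'|\|v\|_4^4$. Since $\gamma(s)+\int_0^s|\gamma'|=1$ and $\|v\|_4^4\le\|v\|_2^3\|v_x\|_2$, we get $\|v_x\|_2\le B^C$. This gives the first bound. The second follows from $\frac{d}{ds}\|xv\|_2\le\|v_x\|_2$ and $|x||v(x)|^2\le2\|xv\|_2\|v_x\|_2$.

(b) Put $v_\pm=v(\cdot\pm iy)$ and $\mu=\sup_{|y|<\sigma}\|v_+\|_2^2$, so that $\mu(0)\le B^3$. The holomorphic continuation of the equation is

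$$i\partial_sv_\pm+\tfrac12\partial_x^2v_\pm=-\gamma v_\pm^2\overline{v_\mp}.$$

Suppose $\mu\le2B^3$ at the start of an interval $I$ of length $1/(CB^6)$. The Strichartz estimates [16] and the inequality $\|v_1v_2v_3\|_{L^1L^2}\le|I|^{1/2}\prod\|v_j\|_{L^6L^6}$ make Picard iteration a contraction in $\sup_y\|\cdot\|_{L^\infty L^2\cap L^6L^6}$. The limit is holomorphic, and the right-hand side has $L^1L^2$ norm at most $CB^{3/2}$.

Free Schrödinger waves $\phi,\psi$ satisfy the bilinear estimate [21]

$$\||\partial_x|^{1/2}(\phi\bar\psi)\|_{L^2(\mathbb R^2)}\le C\|\phi(0)\|_2\|\psi(0)\|_2.$$

Duhamel's formula and Minkowski's inequality therefore give $\||\partial_x|^{1/2}(v_+\overline{v_\pm})\|_{L^2(I\times\mathbb R)}\le CB^3$.

The function $\rho=v_+\overline{v_-}$ is the continuation of the real function $|v|^2$. Hence $|\widehat{\operatorname{Im}\rho}|=|\tanh y\xi|\,|\widehat{\operatorname{Re}\rho}|\le\sigma|\xi|\,|\widehat{\operatorname{Re}\rho}|$. Moreover,

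$$\frac{d}{ds}\|v_+\|_2^2=-2\gamma\int|v_+|^2\operatorname{Im}\rho\,dx.$$

By Plancherel's theorem, $\mu$ grows by at most $C\sigma B^6$ on $I$. There are at most $CSB^6$ intervals, so our choice of $\sigma$ keeps $\mu\le2B^3$. Cauchy's estimates and (1) give the last assertion. ∎

From here to the end of section 5, we take $d=0$. We recall the standard scattering theory [22]. Let $\sigma_2,\sigma_3$ be the Pauli matrices, and write

$$\theta(k)=kx+k^2s,\qquad F^\sharp(k)=\sigma_2\overline{F(\bar k)}\sigma_2,\qquad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.$$

The Lax pair is

$$\Phi_x=(-ik\sigma_3+Q)\Phi,\qquad \Phi_s=\left[-ik^2\sigma_3+kQ+\frac i2\begin{pmatrix}|u|^2&u_x\\ \bar u_x&-|u|^2\end{pmatrix}\right]\Phi.$$

Its solution with $\Phi=I$ at $x=s=0$ is entire in $k$, has determinant 1, and satisfies $\Phi^\sharp=\Phi$. For real $k$ there are also Jost solutions $W_\pm e^{-i\theta\sigma_3}$, with $W_\pm\to I$ as $x\to\pm\infty$, $\det W_\pm=1$ and $W_\pm^\sharp=W_\pm$.

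The columns $f=W_-e_1$ and $g=W_+e_2$ extend holomorphically to $\operatorname{Im}k>0$. The function $a=\det(f,g)=\lim_{x\to\infty}f_1$ is independent of $x$ and $s$. Its zeros in the upper half-plane correspond to solitons, and its real zeros are called spectral singularities.

Define $N=(f,g)$ and $M=(f/a,g)$ in the upper half-plane, and extend both to the lower half-plane by $\sharp$. Then $\det M=1$, $M\to I$ at infinity, and

$$u(x,s)=2i\lim_{k\to i\infty}kM_{12}(k).\tag{2}$$

A superscript 0 denotes the value at $x=s=0$, and we write $p=f^0$, $q=g^0$. These quantities depend only on $u_0$. By uniqueness,

$$N=\Phi N^0e^{i\theta\sigma_3}.\tag{3}$$

Set $\kappa=1/(16B)$, $R_0=5B^3$ and $\Pi_j=\{|k|\le jR_0,\ \operatorname{Im}k\ge-j\kappa\}$.

**Lemma 3.** *Let $u_0\in\mathcal K_B$.*

*(a) For $\operatorname{Im}k\ge0$ and all $x,s$, we have $|f|,|g|\le1$.*

*(b) The vectors $p,q$ are holomorphic and bounded by $e^{2B^2}$ in $\operatorname{Im}k>-4\kappa$. Thus $a$ extends to this half-plane, and $W_\pm^0$ extend to $|\operatorname{Im}k|<4\kappa$.*

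*(c) For $\operatorname{Im}k\ge0$, we have $|p|,|q|\ge\lambda=2^{-B^C}$. If also $|k|\ge R_0$, then $|a|\ge1/2$.*

*(d) For real $|k|\ge R_0$, the jump $\Delta(k)=M(k+i0)-M(k-i0)$ satisfies $\|\Delta\|\le4e^{2B^2-|k|/B}$.*

*(e) The function $a$ has at most $B^C$ zeros in $\Pi_3$, counted with multiplicity. If $k\in\Pi_2$ is at distance at least $r$ from all of them, with $0<r\le\kappa$, then $|a(k)|\ge r^{B^C}$.*

*Proof.* (a) Since $Q$ is skew-Hermitian, $\partial_x|f|^2=-4\operatorname{Im}k\,|f_2|^2$ and $\partial_x|g|^2=4\operatorname{Im}k\,|g_1|^2$. Integrate from $-\infty$ and from $+\infty$, respectively.

(b) At $s=0$,

$$f_1=1+\int_{-\infty}^xu_0f_2\,dy,\qquad f_2=-\int_{-\infty}^xe^{2ik(x-y)}\bar u_0f_1\,dy.\tag{4}$$

For $x\le0$ the kernel is bounded by $Be^{-|y|/(2B)}$, whose integral is $2B^2$. The Neumann series gives the claim for $p$, and $q$ is treated in the same way.

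(c) Integration by parts gives $2ik(a-1)=\int(|u_0|^2f_1-u_0'f_2)\,dx$. By (a) and Cauchy's estimate, this is at most $5B^3$ in modulus. So for $|k|\ge R_0$ we have $|p||q|\ge|a|\ge1/2$, and hence $|p|,|q|\ge1/2$.

For $|k|\le R_0$, put $x_0=B\ln(2B^2)$. Equation (4) gives $|f(-x_0)|\ge1/2$, and the identity in (a) then gives $|p|\ge e^{-2R_0x_0}/2$. The same holds for $q$.

(d) On the real axis, $f=aW_+e_1+be^{2i\theta}g$, where $b=\lim_{x\to\infty}e^{-2ikx}f_2(x,0)$. Thus $\|M(k+i0)-W_+\|\le2|b|$, and $\|\Delta\|\le4|b|$ by symmetry.

Iterating (4) expresses $b$ as a sum of ordered integrals. Each has one more factor $\bar u_0e^{-2iky}$ than factors $u_0e^{2iky}$. Continue $\bar u_0$ as $\overline{u_0(\bar z)}$, and shift all variables together by $-i\operatorname{sgn}(k)/(2B)$. This is Cauchy's theorem in one variable, with the differences of the variables held fixed. Each term gains the factor $e^{-|k|/B}$, so $|b|\le e^{2B^2-|k|/B}$.

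(e) The function $e^{-4B^2}a$ is bounded by 1 in $\operatorname{Im}k>-4\kappa$, and its modulus at $iR_0$ is at least $e^{-4B^2}/2$. Divide it by the Blaschke factors $(k-z)/(k-\bar z+8i\kappa)$ of its zeros $z\in\Pi_3$. The quotient $a_1$ is still bounded by 1. Each factor has modulus at most $1-B^{-C}$ at $iR_0$, which bounds the number of zeros.

The function $-\ln|a_1|$ is nonnegative and harmonic inside $\Pi_3$, and is at most $CB^2$ at $iR_0$. The convex set $\Pi_3$ contains the disc of radius $R_0$ about $iR_0$ and the disc of radius $\kappa$ about $k$. A Harnack chain of $C\ln(R_0/\kappa)$ discs therefore gives $-\ln|a_1(k)|\le B^C$. Finally, each Blaschke factor has modulus at least $r/(7R_0)$ at $k$. ∎

## 4 Prediction of Magnetic Solitons

**Theorem 1.** *There is an absolute constant $c$ with the following property. Let $d=0$, $B\ge3$, $S\ge1$ and $0<\varepsilon\le1/2$. Then a network $\mathcal N$ of size at most*

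$$\big(B+\ln(S/\varepsilon)\big)^c$$

*satisfies $|\mathcal N(u_0;x,s)-u(x,s)|\le\varepsilon$ for all $u_0\in\mathcal K_B$, $x\in\mathbb R$ and $0\le s\le S$. Its weights are rational and can be computed within the same number of bit operations.*

The proof covers the $k$-plane with a small number of squares. On each square we choose a solution of the Lax pair that has no poles and is well approximated by a polynomial of low degree. One linear least-squares problem then glues these polynomials together.

Zhou [23] and Bilman and Miller [24] removed the singularities of $M$ by changing the solution inside one large disc. The resulting jumps grow exponentially with $s$. Our choice changes from square to square, which avoids this growth.

### 4.1 A bound that ignores the zeros

Let $n$ be the least integer that exceeds both $B+\log_2(S/\varepsilon)$ and a sufficiently large absolute constant. Call a quantity **moderate** if it is at most $2^{n^C}$. The letter $\Lambda$ denotes moderate bounds, which may change from line to line.

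By Lemma 2(a), there is $X=2^{Cn}$ such that $|u|\le\varepsilon/4$ for $|x|\ge X$ and $s\le S$. For now, let $x,s$ be rational, with $|x|\le X$ and $0<s\le S$. With $k_0=-x/(2s)$,

$$\operatorname{Im}\theta(k)=2s\,\operatorname{Im}k\,(\operatorname{Re}k-k_0).\tag{5}$$

Fix a power of two $h=2^{-n^C}\le\kappa/8$ so small that two conditions hold on every disc of radius $2h$ in $|k|\le2^{n+2}$. First, $\theta$ varies by at most 1. Second, if the disc lies in $\operatorname{Im}k\ge-\kappa$, then $p$, $q$ and $a$ vary by at most $\lambda/4$. Lemma 3(b) and Cauchy's estimate allow this choice.

**Lemma 4.** *For $|k|\le2^{n+1}$, we have $\|\Phi(k)\|\le\Lambda e^{|\operatorname{Im}\theta(k)|}$.*

*Proof.* By (3) and Lemma 3(a), $\|\Phi\|\le2e^{|\operatorname{Im}\theta|}/|a|$ in the closed upper half-plane. The reflected bound holds in the lower half-plane.

By the zero count in Lemma 3(e), some circle about $k$ of radius at most $h$ stays at distance $h/B^C$ from the zeros in $\Pi_3$ and their conjugates. Lemma 3(c,e) gives the claimed bound on this circle. Since $\Phi$ is entire and $\theta$ varies by at most 1, the maximum principle gives it at $k$. ∎

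### 4.2 Local solutions

Let $R$ be a power of two with $8R_0\le R\le2^n$. All moderate bounds below are independent of $R$. Let $Z$ be a finite set, symmetric under conjugation, that contains $k_0$ and $\pm R$ and has a point within $h$ of every zero of $a$ in $\Pi_{3/2}$.

Start from the square $\Omega=\{|\operatorname{Re}k|,|\operatorname{Im}k|\le R\}$. Divide a square of side $\ell$ and center $k_T$ into four whenever

$$\ell>\kappa/2,\qquad\text{or}\qquad \ell>h\ \text{ and }\ \operatorname{dist}(k_T,Z)\le4\ell.$$

Call the final squares $T$ **tiles**. The second rule applies to at most $81|Z|$ squares of each side length. The number of tiles is therefore at most

$$C\big[(R/\kappa)^2+|Z|\log_2(R/h)\big].\tag{6}$$

Let $D_T$ be the closed disc of radius $2\ell$ about $k_T$. Define a matrix $G_T$ on $D_T$ as follows.

1. If $D_T$ meets the real axis, take $W_+^0$ when $\operatorname{Re}k_T\ge k_0$, and $W_-^0$ otherwise.
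2. If $D_T$ lies above the axis and $\ell>h$, take $(p,q)$.
3. If $D_T$ lies above the axis and $\ell=h$, take $(p,e_j)$ when $\operatorname{Im}\theta(k_T)\le0$, and $(e_j,q)$ otherwise. Choose $j\in\{1,2\}$ so that $|\det G_T(k_T)|\ge\lambda/2$. One choice gives at least $\lambda/\sqrt2$, so approximate values suffice to find $j$.
4. If $D_T$ lies below the axis, take $G_{\bar T}^\sharp$, where $\bar T$ is the reflected tile.

For a tile on $\partial\Omega$, also define an exterior matrix $G_\infty$ on $D_T$. It is $(p/a,q)$ for an upper tile and $(p/a,q)^\sharp$ for a lower tile. Put

$$F_T=\Phi G_Te^{i\theta\sigma_3},\qquad F_\infty=\Phi G_\infty e^{i\theta\sigma_3}.$$

By (3), $F_\infty=M$ on $\partial\Omega$.

**Lemma 5.** *Each of these matrices $F$, and its inverse, is holomorphic and moderate on its disc. Each $G$ satisfies*

$$\operatorname{Im}\theta<-1\ \Rightarrow\ Ge_1\parallel N^0e_1,\qquad \operatorname{Im}\theta>1\ \Rightarrow\ Ge_2\parallel N^0e_2,\tag{7}$$

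*with proportionality factors of modulus at most 2.*

*Proof.* We first check (7) and bound $|\det G|$ from below.

In case 1 the determinant is 1. If $\ell=h$, then $|\operatorname{Im}\theta|\le1$ on $D_T$, and (7) is vacuous. If $\ell>h$, then $|k_T-k_0|>4\ell$ and $|\operatorname{Im}k_T|\le2\ell$, so $D_T$ lies on one side of the line $\operatorname{Re}k=k_0$. On the right side, $\operatorname{Im}\theta$ has the sign of $\operatorname{Im}k$ by (5). The matrix $W_+^0$ shares its second column with $N^0$ above the axis and its first column below, which is (7). On the left side, the signs and the columns are both exchanged.

In case 2, (7) is immediate. The disc is at distance more than $2\ell\ge4h$ from $Z$. Its points with $|k|\le R_0$ are thus at distance at least $h$ from every zero of $a$. Lemma 3(c,e) shows that $1/|\det G|=1/|a|$ is moderate.

In case 3, $|\det G|\ge\lambda/4$ on $D_T$. Since $\theta$ varies by at most 1, only the hypothesis of (7) that concerns the retained column can occur. Case 4 follows by symmetry.

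The matrix $G_\infty$ has determinant 1. If its disc avoids the real axis, (7) follows from $|a|\ge1/2$. Otherwise $\ell=h$, because $\pm R\in Z$. Then $|\operatorname{Im}\theta|\le1$, and the denominator in $G_\infty$ has modulus at least $1/4$.

In all cases $G$ is moderate by Lemma 3(b). Where $\operatorname{Im}\theta<-1$, Equations (3) and (7) give $|Fe_1|\le2|Ne_1|\le2$. Elsewhere, Lemma 4 gives

$$|Fe_1|\le\Lambda e^{|\operatorname{Im}\theta|-\operatorname{Im}\theta}\le e^2\Lambda.$$

The second column is treated in the same way. Since $\det F=\det G$, the inverse is also moderate. ∎

An **edge** $e$ is either the common segment of two tiles $T,T'$, or a side of a tile $T$ on $\partial\Omega$. In the latter case we set $T'=\infty$. With $A=G_T^{-1}G_{T'}$, the transition matrix is

$$J_e=F_T^{-1}F_{T'}=\begin{pmatrix}A_{11}&A_{12}e^{-2i\theta}\\A_{21}e^{2i\theta}&A_{22}\end{pmatrix}.\tag{8}$$

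The unknown matrix $\Phi$ has cancelled, so $J_e$ is explicit in $x$, $s$ and the input pulse. Moreover, (7) shows that $A_{21}=0$ when $\operatorname{Im}\theta<-1$ and $A_{12}=0$ when $\operatorname{Im}\theta>1$. No exponential of modulus greater than $e^2$ is ever needed.

### 4.3 The least-squares problem

Let $m\le2^n$ and $\eta=2^{-m}$. Assume $R\ge CB(m+B^2)$. By Lemma 3(d), the $L^1$ and $L^4$ norms of $\Delta$ on $|k|\ge R/4$ are then at most $\eta$.

Introduce unknown matrix coefficients $\mathbf y$ through

$$Y_T=\sum_{j=0}^my_{T,j}\Big(\frac{k-k_T}{\ell}\Big)^j,\qquad Y_\infty=I+\sum_{j=1}^my_{\infty,j}\Big(\frac Rk\Big)^j,$$

and minimize the quadratic function

$$\mathcal L(\mathbf y)=\sum_e\int_e\|Y_{T'}-Y_TJ_e\|^2\,|dk|+\eta^2|\mathbf y|^2.\tag{9}$$

**Lemma 6.** *The minimizer satisfies $|2iR(y_{\infty,1})_{12}-u(x,s)|\le\Lambda2^{-m}$, with $\Lambda$ independent of $m$ and $R$.*

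*Proof.* We first remove the small exterior jump. Put

$$V(k)=\frac1{2\pi i}\int_{t\in\mathbb R,\ |t|\ge R/4}\frac{\Delta(t)}{t-k}\,dt.$$

Hölder's inequality gives $\|V(k)\|\le C\eta|\operatorname{Im}k|^{-1/4}$, so $\|V\|_{L^2(\partial\Omega)}\le\Lambda\eta$. By Plemelj's formula, $H=M-V$ is holomorphic in $|k|>R/4$. Integration over large circles shows that its Laurent series is $I+\sum_{j\ge1}H_jk^{-j}$. Since $\|M\|\le3$ there, integration over $|k|=R/2$ gives $\|H_j\|\le C(R/2)^j$. Letting $k\to i\infty$ and using (2), we obtain

$$|2i(H_1)_{12}-u|\le\eta.\tag{10}$$

Next we bound the minimum. Insert into (9) the Taylor polynomials of the $F_T$ and the truncated Laurent series of $H$. By Lemma 5 and Cauchy's estimate, their coefficients of index $j$ are at most $\Lambda2^{-j}$. They therefore approximate $F_T$ and $M$ within $\Lambda\eta$ in $L^2$ on every edge. The exact functions have zero residual, and the number of tiles is at most $(2R/h)^2$, which is moderate. Hence $\min\mathcal L\le(\Lambda\eta)^2$. In particular, the minimizer has $|\mathbf y|\le\Lambda$.

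Finally, we show that a small residual forces the correct output. Cauchy's theorem gives $\oint_{\partial T}Y_TF_T^{-1}dk=0$ for each tile. On an edge,

$$Y_{T'}F_{T'}^{-1}-Y_TF_T^{-1}=(Y_{T'}-Y_TJ_e)F_{T'}^{-1}.$$

Summing over the tiles and using Lemma 5, we find

$$\Big\|\oint_{\partial\Omega}Y_\infty M^{-1}\,dk\Big\|\le\Lambda\eta.$$

The adjugate is linear on $2\times2$ matrices, and $\det M=1$. Thus $M^{-1}=\operatorname{adj}H+\operatorname{adj}V$. The term with $V$ contributes at most $\Lambda\eta$. The term with $H$ contributes exactly $2\pi i(Ry_{\infty,1}+\operatorname{adj}H_1)$. Since $(\operatorname{adj}H_1)_{12}=-(H_1)_{12}$, the claim follows from (10). ∎

### 4.4 Proof of Theorem 1

Choose $m=n^C$ so that the error in Lemma 6 is at most $\varepsilon/16$. Then choose the least admissible $R$. Both are polynomial in $n$, so both are at most $2^n$. We show that the minimizer can be approximated in time polynomial in $n$, when $x$ and $s$ have polynomially many bits.

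*Values of $p$, $q$ and $a$.* Let $|k|\le2R$ and $\operatorname{Im}k>-4\kappa$, and suppose $P$ bits are required. Cutting off (4) at $y=-X'$ changes $p$ by at most $e^{CB^2-X'/(2B)}$, so a polynomial $X'$ suffices. On $[-X',0]$, replace $u_0$ by its piecewise polynomial interpolant.

Solve the resulting linear differential equation by Picard iteration on subintervals of length at most $1/(4R+B+1)$. The iterates are polynomials, and $j$ iterations give a local error at most $C/j!$. All errors are amplified by at most $e^{C(R+B)X'}$. The cost is therefore polynomial in $n$ and $P$. The same applies to $q$, and hence to $a$ and $W_\pm^0$.

*The set $Z$.* Cover $\Pi_2$ by polynomially many discs of radius $\kappa/8$ centered in it. Approximate $a$ by an interpolating polynomial on each concentric disc of radius $\kappa/4$.

By Lemma 3(e), each zero of $a$ in $\Pi_{3/2}$ is the center of a circle of radius at most $h/2$ on which $|a|\ge1/\Lambda$. Make the interpolation error smaller than this bound. Rouché's theorem then places a root of one of the polynomials inside the circle.

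All roots of a nonzero polynomial with rational complex coefficients can be approximated to $P$ bits in time polynomial in $P$ and the input length [25]. Compute them within $h/2$, and add their conjugates, $k_0$ and $\pm R$. This gives a set $Z$ of polynomial size. By (6), the number of tiles is polynomial too.

*The minimizer.* Evaluate (8) at rational points, setting to zero the entries that vanish by (7). The remaining exponentials are bounded, and their arguments have polynomially many bits. They can be computed in polynomial time after reduction modulo $2\pi i$.

By Lemma 5, $J_e$ is holomorphic and moderate within distance $|e|$ of $e$, where $|e|$ is the length of the edge. For an exterior edge, the functions $(R/k)^j$ are bounded by $2^m$ there. The interpolation rule on each half of $e$ therefore gives the coefficients of (9) to any polynomial number of bits.

These coefficients are at most $2^{n^C}$, and the normal matrix is at least $\eta^2I$. Polynomial precision followed by exact rational elimination thus gives $2iR(y_{\infty,1})_{12}$ within $\varepsilon/16$.

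*The network.* The algorithm reads polynomially many samples, each to polynomially many bits. By Lemma 2(b), rounding $x$ and $s$ to polynomially many bits, within $|x|\le X$ and $0<s\le S$, changes $u$ by at most $\varepsilon/8$. Every sufficiently accurate rounding of the inputs therefore gives an output within $\varepsilon/4$ of $u(x,s)$.

Apply Lemma 1 to the real and imaginary parts. The resulting network has error at most $\varepsilon/2$ for $|x|\le X$. Finally, clip $x$ to $[-X,X]$ with two neurons. This adds at most $\varepsilon/2$ to the error. ∎

For the families of section 2, the samples are Lipschitz functions of $\alpha$ and $\beta$ and are computable in polynomial time. The theorem therefore also holds with inputs $(\alpha,\beta,x,s)$, which is the parametric setting of [1].

## 5 The Effects of the Number of Layers

The networks above are deep. The single soliton of [1] already shows that they must be. The proof counts affine pieces, as in the work of Telgarsky [26] and Yarotsky [27].

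**Theorem 2.** *Let $d=0$ and $u_0=1.2\operatorname{sech}[1.2(x+20)]e^{ix}$. Suppose a ReLU network with $L$ hidden layers and $w$ hidden neurons has error at most $\varepsilon\le1/2$ on $\mathbb R\times[0,S]$. Then*

$$w\ge\log_2\frac{S}{6\sqrt\varepsilon}\qquad\text{and}\qquad w\ge L\left[\Big(\frac{S}{6\sqrt\varepsilon}\Big)^{1/L}-1\right].$$

*Proof.* On the line $x=s-20$, the exact field is $1.2e^{i(1.22s-20)}$. Its second difference with step $\tau=3\sqrt\varepsilon$ has modulus $4.8\sin^2(0.61\tau)>4\varepsilon$. An affine function has second difference zero. So the network cannot be affine on an interval of length $6\sqrt\varepsilon$ of this line.

A layer of width $w_i$ divides each affine piece into at most $w_i+1$ pieces. Hence $\prod(w_i+1)\ge S/(6\sqrt\varepsilon)$. This product is at most $2^w$ and at most $(1+w/L)^L$. ∎

Thus, for fixed $B\ge20$, Theorem 1 is optimal up to the exponent $c$. With three hidden ReLU layers, the number of neurons must grow at least as $S^{1/3}\varepsilon^{-1/6}$.

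## 6 Predicted Evolution of the Solitons with Absorption

For $d>0$, the Lax pair is no longer available. Lemma 2(b) still permits a discretization of very high order, and the field is negligible after logarithmically many absorption lengths. We treat $d$ as an additional input.

**Theorem 3.** *There is an absolute constant $c$ such that a network of size at most $(B+S+\ln(1/\varepsilon))^c$ has error at most $\varepsilon$ for all $u_0\in\mathcal K_B$, $0\le d\le1$, $x\in\mathbb R$ and $0\le s\le S$. For each $0<d\le1$, a network of size at most*

$$\big(B+d^{-1}+\ln(1/\varepsilon)\big)^c$$

*has this accuracy for all $s\ge0$.*

*Proof.* Now let $n=\lceil B+S+\ln(1/\varepsilon)\rceil$. Take $\sigma$ from Lemma 2, decreased to a rational number if necessary. Put $\delta=\sigma/(4m)$ and $x_j=x+j\delta$.

*A lattice equation.* Let $A_\delta$ be the centered $(2m+1)$-point formula for $\partial_x^2$. Its coefficients are $\delta^{-2}c_l$, where

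$$c_l=c_{-l}=\frac{2(-1)^{l+1}(m!)^2}{l^2(m-l)!(m+l)!}\quad(1\le l\le m),\qquad c_0=-2\sum_{l=1}^mc_l.$$

The operator is real and symmetric, and $\sum|c_l|\le C$. Its classical remainder for a real function $\phi$ is at most $2(m!)^2\delta^{2m}\max|\phi^{(2m+2)}|/(2m+2)!$, with the maximum taken over the span of the stencil.

By Cauchy's estimate, the remainder for $u$ at $x_j$ is at most $C\sigma^{-2}4^{-m}\omega_j$, where $\omega_j=\max_{|z-x_j|\le3\sigma/4}|u(z,s)|$. The mean value inequality and Lemma 2(b) give $\sum\omega_j^2\le CB^3/\delta$.

Let $U$ solve

$$iU_j'+\tfrac12(A_\delta U)_j+|U_j|^2U_j=-idU_j,\qquad U_j(0)=u_0(x_j).$$

Let $E(s)$ be the $\ell^2$ norm of $U_j-u(x_j,s)$. The symmetric linear term does not increase $E$. As long as $E\le1$, Lemma 2(a) gives

$$E'\le B^CE+C\sigma^{-2}(B^3/\delta)^{1/2}4^{-m}.$$

The rate $B^C$ does not depend on $m$. So $m=n^C$ makes $E\le\varepsilon/16$ on $[0,S]$.

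*A finite lattice.* Let $U^J$ solve the same system for $|j|\le J$, with zero values outside. The $\ell^2$ norms of $U$ and $U^J$ do not increase, so both are at most $n^C$, independently of $J$.

Put $z=\sup_je^{-|j|/m}|U_j-U_j^J|$. The weight changes by at most a factor $e$ between the center of a stencil and any of its points. Therefore

$$z(s)\le n^Ce^{-J/m}+n^C\int_0^sz(s')\,ds'.$$

By Gronwall's inequality, a polynomial $J$ gives $|U_0-U_0^J|\le\varepsilon/16$.

*Integration.* We use Taylor's method, as in [28]. The real and imaginary parts of $U^J$ solve a cubic polynomial system. Within complex sup-distance 2 of its trajectory, the vector field and its Lipschitz constant are bounded by some $K=n^C$. Solutions starting within distance 1 are therefore holomorphic for increments of modulus up to $1/K$, and move by at most 1.

Taylor steps of order $P$ and length at most $1/(2K)$, rounded to $P$ bits, have local error at most $C2^{-P}$. The total error is at most $CKSe^{KS}2^{-P}$, so a polynomial $P$ suffices. The Taylor coefficients follow from a convolution recursion in polynomial time. Errors in $d$ and in the initial values are controlled by the same Gronwall estimate.

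We have obtained a polynomial-time algorithm with error at most $\varepsilon/4$, including the rounding of $x$ and $s$. Lemma 1 and clipping in $x$ prove the first claim, as in section 4.4.

For the second claim, take $S=d^{-1}\ln(4B^C/\varepsilon)$ and clip $s$ at $S$. By Lemma 2(a), $|u|\le\varepsilon/4$ from that distance on. ∎

This covers the value $d=1.2\times10^{-3}$ used in [1], with all the pulses considered there, at every distance and accuracy.

The dependence on $1/d$ becomes polylogarithmic if the dispersion is tapered to match the loss, as Tajima proposed for fibers [29]. Replace $\frac12u_{xx}$ in (1) by $\frac12e^{-2ds}u_{xx}$. Substitution shows that the solution is $e^{-ds}\tilde u(x,\zeta)$, where $\tilde u$ is the lossless solution and $\zeta=(1-e^{-2ds})/(2d)\le1/(2d)$. The algorithm of section 4, with the same clipping, then gives size $(B+\ln(1/(d\varepsilon)))^C$ for all $s\ge0$.

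## 7 Discussion of the Algorithms

Table 1 compares the guarantees. The entries for this work refer to a fixed $B$.

Table 1: Comparison of methods

| Method | Setting | Guarantee |
|---|---|---|
| Trained networks [1] | One-parameter pulse families | Empirical errors |
| Physics-informed networks [8] | NLSE on a fixed interval | Error bound if the residual is small |
| Emulated schemes [9–11] | Other equations, less regular data | Work algebraic in $1/\varepsilon$ and at least linear in $S$ |
| Numerical inverse scattering [12, 13] | Lossless equations, fixed data | Uniform accuracy under stability hypotheses |
| Theorem 1 | All of $\mathcal K_B$, $d=0$ | Size polynomial in $\ln(S/\varepsilon)$ |
| Theorem 3 | All of $\mathcal K_B$, $d>0$, all distances | Size polynomial in $1/d$ and $\ln(1/\varepsilon)$ |

The Levenberg–Marquardt method was the preferred training algorithm in [1]. It also appears here in a different role. The residual in (9) is affine in $\mathbf y$, so the minimizer is one Levenberg–Marquardt step from $\mathbf y=0$ with damping parameter $\eta^2$.

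Our networks need no training, but their small size also bounds the amount of data needed for supervised learning. The argument is the standard one of Blumer et al. [30]. Let $b_*$ be the number of bits that describe the network of Theorem 1 or 3, and consider all networks described by at most $b_*$ bits. Draw $K$ independent examples $(u_0,x,s)$ from any distribution on the domain of the theorem, with labels accurate to $\varepsilon$.

At least one of these networks fits all labels within $2\varepsilon$. With probability at least $1-\vartheta$, every network that does so satisfies

$$\Pr\big(|\mathcal N-u|>3\varepsilon\big)\le\frac{(b_*+1)\ln2+\ln(1/\vartheta)}{K}.$$

Indeed, a network for which this probability exceeds $t$ fits the examples with probability at most $e^{-Kt}$, and there are fewer than $2^{b_*+1}$ networks. In the lossless case, the number of examples needed thus grows only polylogarithmically with $S/\varepsilon$. This does not show that a local optimizer will find such a network.

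## 8 Conclusions

One neural network can predict the amplitude and phase of every pulse in $\mathcal K_B$, including the single and double magnetic solitons studied earlier, to any prescribed accuracy. Without absorption, its size is polylogarithmic in distance and accuracy, whatever the spectrum of the pulse. No ReLU network of fixed depth has this property. With absorption, one network covers all distances.

Two questions remain open. We have not computed or optimized the exponent $c$, and we do not claim that the constructed networks are competitive at practical sizes. For constant dispersion and $d>0$, we also do not know whether the polynomial dependence on $1/d$ can be made polylogarithmic.
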